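\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\title[A short proof of the linear-exponent bound]{A short proof of the linear-exponent bound\\ for rational diagonals modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

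\begin{abstract}
Let $G$ be the diagonal of $N/Q$, where $N$ and $Q$ are polynomials over the $p$-adic integers and $Q(0)$ is a unit. Shvets proved that the $p$-kernel of $G$ modulo $p^\alpha$ has at most $p^{(|J|+1)\alpha-1}+(p^\alpha-1)/(p-1)$ elements, for an explicit finite set $J$ of lattice points. We give a short elementary proof of the same inequality. We place the sections of $N/Q$ in a module $\Omega$ of power series that has at most $p^{|J|}$ residues modulo $p$ and has the following property: if $pf\in\Omega$, then every one-digit section of $f$ lies in $\Omega$. The bound follows by induction on $\alpha$. The method also yields a smaller exponent, at the cost of a term $O(p^{2\alpha})$. For a Furstenberg series of bidegree $(h,d)$ it gives $p^{(hd+1)\alpha-1}+O(p^{2\alpha})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem}
Let $p$ be a prime and let $G(x)=\sum_{n\ge0}g(n)x^n$ have coefficients in the ring $\Zp$ of $p$-adic integers. We want to compute $g(n)\bmod p^\alpha$ in one pass over the base-$p$ digits of $n$, from the lowest to the highest. How much has to be remembered along the way? The answer is measured by the \emph{$p$-kernel}, the set of sequences
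\[
 \bigl(g(p^kn+v)\bmod p^\alpha\bigr)_{n\ge0}\qquad(k\ge0,\ 0\le v<p^k).
\]
Its cardinality $K_\alpha(G)$ is the number of states of the smallest automaton that performs the computation and tolerates leading zeros.

Take polynomials $N,Q\in\Zp[z]$ in $z=(z_1,\dots,z_m)$ with $Q(0)\in\Zp^\times$, and expand $N/Q=\sum_u s_uz^u$ in $\Zp[[z]]$. With $\one=(1,\dots,1)$, the \emph{diagonal} of this series is $G=\Diag(N/Q)=\sum_ns_{n\one}x^n$. For such $G$ every $K_\alpha(G)$ is finite, by work of Christol \cite{Chr86} and of Denef and Lipshitz \cite{DL87}. Shvets \cite{Sh26} recently showed that $\log_pK_\alpha(G)$ grows at most linearly in $\alpha$. Our purpose is to give a simple proof of his theorem.

\subsection{The linear-exponent bound}
For a series $f$, let $\supp f$ be the set of exponents that occur in $f$. The Newton polytopes of the input are $\Delta=\conv(\supp Q)$ and $K=\conv(\supp N)$; the second is empty if $N=0$. Sums and scalar multiples of subsets of $\RR^m$ are taken pointwise.

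\begin{definition}\label{def:J}
For $0<\varepsilon\le1$ and $0\le\eta<1$ put $X(\varepsilon,\eta)=(1-\varepsilon)\Delta+\varepsilon K-\eta\one$. Let
\[
 \Gamma=\bigcup_{0<\varepsilon\le1/p,\ 0\le\eta<1}X(\varepsilon,\eta),\qquad J=\Gamma\cap\Z_{\ge0}^m .
\]
\end{definition}

This $J$ is the support set of \cite[Definition~1.1]{Sh26}. We also put $h_i=\max(\deg_{z_i}N,\deg_{z_i}Q)$ and $D=\prod_{i=1}^m(h_i+1)$.

\begin{theorem}[Shvets {\cite[Theorem~1.2]{Sh26}}]\label{thm:main}
For every prime $p$, all $m,\alpha\ge1$ and all $N,Q\in\Zp[z_1,\dots,z_m]$ with $Q(0)\in\Zp^\times$, the series $G=\Diag(N/Q)$ satisfies
\[
 K_\alpha(G)\ \le\ p^{(|J|+1)\alpha-1}+\frac{p^\alpha-1}{p-1}\ \le\ p^{(D+1)\alpha-1}+\frac{p^\alpha-1}{p-1}.
\]
\end{theorem}

\emph{Why the exponent is linear.} Reading a digit $r$ applies a section operator $C_r$ to the current series. From the first digit on, this series lies in a module $\Omega$ with two properties:
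\begin{enumerate}[label=(\roman*)]
\item the elements of $\Omega$ have at most $p^{|J|}$ residues modulo $p$;
\item if $f\in\Zp[[z]]$ and $pf\in\Omega$, then $C_rf\in\Omega$.
\end{enumerate}
By (i), an element of $\Omega$ has the form $e+pf$, with $e$ taken from a list of length at most $p^{|J|}$. By (ii), one more digit brings $f$ into $\Omega$. Because of the factor $p$, we need $f$ only modulo $p^{\alpha-1}$. Repeating this along a fixed block of $\alpha-1$ digits, we find at most $p^{|J|\alpha}$ possible results modulo $p^\alpha$. There are $p^{\alpha-1}$ blocks. Sections~\ref{sec:prelim}--\ref{sec:count} give the complete proof, and they rely on no outside result.

\subsection{A smaller exponent and algebraic series}
The same count applies to other modules than $\Omega$. Let
\[
 J^\circ=\{u\in J:\ u+\eta\one\in\Delta\text{ for some }\eta\in(0,1)\}.
\]
A point of $J^\circ$ has $0\le u_i<\deg_{z_i}Q$, so $|J^\circ|\le\prod_i\deg_{z_i}Q$ whatever the numerator is. The next two statements are proved in Section~\ref{sec:smaller} and play no part in the proof of Theorem~\ref{thm:main}. Their implied constants depend on $p$ and the input, but not on $\alpha$.

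\begin{theorem}\label{thm:smaller}
In the setting of Theorem~\ref{thm:main}, $K_\alpha(G)\le p^{(|J^\circ|+1)\alpha-1}+O(p^{2\alpha})$.
\end{theorem}

If $P\in\Zp[x,y]$ has $P(0,0)=0$ and $\partial_yP(0,0)\in\Zp^\times$, the equation $P(x,F)=0$ has exactly one solution $F\in x\Zp[[x]]$, called the \emph{Furstenberg series} of $P$.

\begin{corollary}\label{cor:furst}
Let $F$ be the Furstenberg series of $P$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\deg_xP\le h$ and $\deg_yP\le d$, then $K_\alpha(F)\le p^{(hd+1)\alpha-1}+O(p^{2\alpha})$.
\item If $P=bx^2y^2+(1+ax+dx^2)y+cx^2$ with coefficients $a,b,c,d\in\Zp$, then $K_\alpha(F)\le p^{3\alpha-1}+O(p^{2\alpha})$.
\end{enumerate}
\end{corollary}

In part (a), the exponent of \cite[Corollary~1.3]{Sh26} has $(h+1)d$ in place of $hd$. For $p=2$ and odd $a,b,c,d$, part (b) is contained in \cite[Theorem~7.1]{Sh26}, with an explicit error term. That theorem also gives the lower bound $9\cdot8^\alpha/(64\alpha-32)$, so the slope $|J^\circ|+1$ is attained in that case.

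\subsection{Comparison with earlier work}
\emph{What is new.} The only earlier proof of Theorem~\ref{thm:main} that we know is the original one \cite[Sections~2--5]{Sh26}. It expands $1/Q$ as a $p$-adic series $\sum_t\delta_t(z)/Q(z^{p^t})$, using the polynomials $\delta_t$ of Vlasenko \cite{Vl18} and their divisibility by $p^{t-1}$. It then derives a recurrence for the numerators of the sections and stores $\alpha$ numerators at $\alpha$ different precisions. A decoding formula recovers the section from these data, and a triangular system of congruences limits their number. We replace all these steps by Lemma~\ref{lem:division} and the induction in Proposition~\ref{prop:count}. No formula for the sections is needed. The longer route does produce explicit transition matrices, which ours does not. We also do not reprove the lower bounds or the exact zero-orbit formula of \cite{Sh26}.

\emph{What is borrowed.} From \cite{Sh26} we take the set $J$, the recursion \eqref{eq:param} for the parameters $(\varepsilon,\eta)$, and the plan of fixing the last $\alpha-1$ digits and paying a factor $p^{|J|}$ for each power of $p$. The separation of exceptional words in Section~\ref{sec:smaller} extends the treatment of the quadratic family in \cite[Section~7.1]{Sh26}. Lemma~\ref{lem:frob} is the classical congruence behind the automata of \cite[Remark~6.6]{DL87} and \cite{RY15}.

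The closest precedent for property (ii) is due to Beukers and Vlasenko. For odd $p$ they show, by a binomial expansion, that the Cartier operator has finite rank modulo $p$ on a completed module of rational functions \cite[Proposition~3.6]{BV21}. In the proof of \cite[Proposition~4.2]{BV21} they deduce that an image divisible by $p$ as a series is divisible by $p$ inside the module, and they iterate this step. Their structure theorem \cite[Theorem~4.3]{BV21} assumes an invertible Hasse--Witt matrix. Our count needs no such assumption, and our module is defined so that (ii) can be read off from Lemma~\ref{lem:frob} for every prime.

\emph{Other bounds.} Before \cite{Sh26}, Rowland and Yassawi obtained exponents of order $\alpha^3$ for Furstenberg series and $\alpha^{m+1}$ for diagonals \cite[Theorems~1 and~3]{RY26}. Their expansions in powers of $p/Q$, like Definition~\ref{def:Omega}, constrain a state at all precisions simultaneously. The linear schemes of Beukers \cite[Corollary~4.2]{Be24} also lead to order $\alpha^{m+1}$. The product $hd$ in Corollary~\ref{cor:furst}(a) is the exponent in Bridy's asymptotic bound modulo $p$ \cite{Bri17}.

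\section{Preliminaries: sections and a congruence}\label{sec:prelim}

Put $R=N/Q$. A \emph{digit} is an element of $\{0,\dots,p-1\}$. The letter $q$ always denotes one of $1,p,p^2,\dots$, and congruences between series are meant coefficientwise. For a digit $r$ define the $\Zp$-linear \emph{section} operator on $\Zp[[z]]$ by
\[
 C_r\Bigl(\sum_{u\in\Z_{\ge0}^m}f_uz^u\Bigr)=\sum_{u\in\Z_{\ge0}^m}f_{pu+r\one}\,z^u .
\]
A word $w=r_0\cdots r_{k-1}$ has length $|w|=k$, value $v(w)=\sum_ir_ip^i$ and operator $C_w=C_{r_{k-1}}\cdots C_{r_0}$. Thus $C_{tw}=C_wC_t$ for words $t,w$. The coefficient of $z^u$ in $C_wf$ is $f_{p^ku+v(w)\one}$. Taking $u=n\one$ shows that the kernel consists of the diagonals of the series $C_wR\bmod p^\alpha$. Hence
\begin{equation}\label{eq:kernel}
 K_\alpha(G)\le\bigl|\{C_wR\bmod p^\alpha:\ w\text{ a word}\}\bigr| .
\end{equation}

In a commutative ring, the binomial theorem turns $a\equiv b\pmod{p^j}$ with $j\ge1$ into $a^p\equiv b^p\pmod{p^{j+1}}$. By iteration,
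\begin{equation}\label{eq:lift}
 a\equiv b\pmod p\quad\Longrightarrow\quad a^q\equiv b^q\pmod{pq}.
\end{equation}

\begin{lemma}[see {\cite[Proposition~1.9]{RY15}}]\label{lem:frob}
For every $f\in\Zp[[z]]$, every digit $r$ and every $q$,
\[
 Q^q\,C_rf\equiv C_r(Q^{pq}f)\pmod{pq}.
\]
\end{lemma}

\begin{proof}
The definition gives $z^uC_rf=C_r(z^{pu}f)$ for $u\in\Z_{\ge0}^m$. By linearity $Q^qC_rf=C_r(Q(z^p)^qf)$, where $z^p=(z_1^p,\dots,z_m^p)$. Now apply \eqref{eq:lift} to $Q(z^p)\equiv Q^p\pmod p$.
\end{proof}

\section{A module stable under all sections}\label{sec:module}

\begin{definition}\label{def:Omega}
For $X\subset\RR^m$, let $\Omega(X)$ be the set of $f\in\Zp[[z]]$ such that
\begin{equation}\label{eq:Omega}
 \supp\bigl(Q^qf\bmod pq\bigr)\subset X+(q-1)\Delta\qquad\text{for all }q=1,p,p^2,\dots.
\end{equation}
For a digit $r$ put $\phi_r(X)=\frac1p\bigl(X+(p-1)\Delta-r\one\bigr)$. Call $X$ \emph{stable} if $\phi_r(X)\subset X$ for every $r$.
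\end{definition}

Each $\Omega(X)$ is a $\Zp$-module, and $X\subset X'$ implies $\Omega(X)\subset\Omega(X')$. Below we use that $a\Delta+b\Delta=(a+b)\Delta$ for $a,b\ge0$, which holds because $\Delta$ is convex.

\begin{lemma}[division by $p$]\label{lem:division}
If $f\in\Zp[[z]]$ and $pf\in\Omega(X)$, then $C_rf\in\Omega(\phi_r(X))$ for every digit $r$. In particular, $C_r$ maps $\Omega(X)$ into $\Omega(\phi_r(X))$.
\end{lemma}

\begin{proof}
Fix $q$. Condition \eqref{eq:Omega} for $pf$, with $pq$ in place of $q$, bounds the support of $pQ^{pq}f\bmod p^2q$. Cancelling the factor $p$, we get
\[
 \supp\bigl(Q^{pq}f\bmod pq\bigr)\subset X+(pq-1)\Delta .
\]
The operator $C_r$ replaces each exponent $u$ that it keeps by $(u-r\one)/p$. So Lemma~\ref{lem:frob} gives
\[
 \supp\bigl(Q^qC_rf\bmod pq\bigr)\subset\tfrac1p\bigl(X+(pq-1)\Delta-r\one\bigr)=\phi_r(X)+(q-1)\Delta .
\]
The last assertion follows because $f\in\Omega(X)$ implies $pf\in\Omega(X)$.
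\end{proof}

\begin{lemma}\label{lem:Gamma}
The set $\Gamma$ is stable, and $C_tR\in\Omega(\Gamma)$ for every nonempty word $t$.
\end{lemma}

\begin{proof}
Since $(1-\varepsilon)\Delta+(p-1)\Delta=(p-\varepsilon)\Delta$, we have
\begin{equation}\label{eq:param}
 \phi_r\bigl(X(\varepsilon,\eta)\bigr)=X\Bigl(\frac\varepsilon p,\frac{\eta+r}p\Bigr)\subset\Gamma\qquad(0<\varepsilon\le1,\ 0\le\eta<1).
\end{equation}
Thus $\phi_r$ maps both $\Gamma$ and $K=X(1,0)$ into $\Gamma$. The polynomial $Q^qR=NQ^{q-1}$ has its support in $K+(q-1)\Delta$, so $R\in\Omega(K)$. Apply Lemma~\ref{lem:division} once for each digit of $t$.
\end{proof}

\section{The count}\label{sec:count}

\subsection{A fixed block of digits}

\begin{proposition}\label{prop:count}
Let $X$ be a stable set with $n$ points in $\Z_{\ge0}^m$, and let $w$ be a word of length $\alpha-1$. Then
\[
 \bigl|\{C_wf\bmod p^\alpha:\ f\in\Omega(X)\}\bigr|\le p^{n\alpha}.
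\]
\end{proposition}

\begin{proof}
We use induction on $\alpha$. For $f\in\Omega(X)$, the case $q=1$ of \eqref{eq:Omega} leaves at most $p^n$ possibilities for $Qf\bmod p$. As $Q$ is a unit of $\Zp[[z]]$, the same holds for $f\bmod p$. This is the case $\alpha=1$.

Choose a set $E\subset\Omega(X)$ of at most $p^n$ representatives for these residues. Every $f\in\Omega(X)$ is then $e+pf'$ with $e\in E$ and $f'\in\Zp[[z]]$. Since $pf'=f-e\in\Omega(X)$ and $X$ is stable, Lemma~\ref{lem:division} gives $C_rf'\in\Omega(X)$. Therefore
\begin{equation}\label{eq:step}
 C_r\,\Omega(X)\subset C_rE+p\,\Omega(X)\qquad\text{for every digit }r.
\end{equation}
For $\alpha\ge2$ write $w=rw'$ and apply $C_{w'}$ to \eqref{eq:step}:
\[
 C_w\,\Omega(X)\subset C_wE+p\,C_{w'}\,\Omega(X).
\]
The set $C_wE$ has at most $p^n$ elements. By induction $C_{w'}\Omega(X)$ has at most $p^{n(\alpha-1)}$ residues modulo $p^{\alpha-1}$, so $p\,C_{w'}\Omega(X)$ has at most that many modulo $p^\alpha$. The product of the two counts is $p^{n\alpha}$.
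\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We bound the right side of \eqref{eq:kernel}. There are $(p^\alpha-1)/(p-1)$ words with fewer than $\alpha$ digits. Any other word is $tw$ with $t$ nonempty and $|w|=\alpha-1$, and then $C_{tw}R\in C_w\Omega(\Gamma)$ by Lemma~\ref{lem:Gamma}. For each of the $p^{\alpha-1}$ words $w$, Proposition~\ref{prop:count} allows at most $p^{|J|\alpha}$ residues. This proves the first inequality. For the second, $\Delta$ and $K$ lie in $\prod_i[0,h_i]$, so every $u\in J$ has $0\le u_i\le h_i$. Hence $|J|\le D$. \qed

\section{A smaller exponent}\label{sec:smaller}

\subsection{A smaller stable set}
For an integer $s\ge1$, let $\Gamma_s\subset\Gamma$ be the union of the sets $X(\varepsilon,\eta)$ with $\varepsilon>0$ and $p^s\varepsilon\le\eta\le1-p^s\varepsilon$.

\begin{lemma}\label{lem:Gammas}
Each $\Gamma_s$ is stable, and $\Gamma_s\cap\Z_{\ge0}^m\subset J^\circ$ for all large $s$.
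\end{lemma}

\begin{proof}
The map $(\varepsilon,\eta)\mapsto(\varepsilon/p,(\eta+r)/p)$ preserves the defining inequalities, so \eqref{eq:param} gives stability.

Write $\Delta=\{\ell\le0\}$, where $\ell$ is the maximum of finitely many affine functions, and choose $B>0$ with $\ell\le B$ on $K$. By convexity of $\ell$, every $u\in X(\varepsilon,\eta)$ satisfies $\ell(u+\eta\one)\le B\varepsilon$. Now let $u\in J\setminus J^\circ$. The function $\eta\mapsto\ell(u+\eta\one)$ is continuous, has finitely many affine pieces, and is positive on $(0,1)$. At each end of this interval it is therefore positive or has a nonzero one-sided slope. Hence it is at least $\kappa\min(\eta,1-\eta)$ on $[0,1]$ for some $\kappa>0$. If $u\in\Gamma_s$, it follows that $\kappa p^s\le B$, which fails for large $s$. As $J$ is finite, the lemma follows.
\end{proof}

\subsection{Repeating one digit}

\begin{lemma}\label{lem:ray}
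For $f\in\Omega(\Gamma)$ and a digit $r$, the series $C_r^jf$ with $j\ge0$ have at most $(p^{|J|}+1)p^{\alpha-1}$ residues modulo $p^\alpha$.
\end{lemma}

\begin{proof}
Put $\Omega=\Omega(\Gamma)$ and let $T$ be the restriction of $C_r$ to $\Omega$. By \eqref{eq:step}, the image $U$ of $T$ on $\Omega/p\Omega$ has dimension at most $|J|$ over $\F_p$. By the Cayley--Hamilton theorem, $T$ has at most $p^{|J|}$ distinct powers on $U$, the zeroth power included. Hence $T^a$ and $T^b$ agree on $\Omega/p\Omega$ for some $1\le a<b\le p^{|J|}+1$. Since $\Omega$ is torsion-free, $S=(T^b-T^a)/p$ is an endomorphism of $\Omega$, and it commutes with $T$. Applying \eqref{eq:lift} in $\Z[S,T]$ with $q=p^{\alpha-1}$ gives $T^{bq}\equiv T^{aq}\pmod{p^\alpha}$. So every residue of $T^jf$ already occurs with $j<bq$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smaller}}
Fix a large $s$ as in Lemma~\ref{lem:Gammas}. Call a word \emph{exceptional} if its digits after the first $s$ are all $0$ or all $p-1$. This includes the words of length at most $s$.

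A word $t$ of length $k$ that is not exceptional has $p^s\le v(t)\le p^k-p^s$. Starting from $R\in\Omega(X(1,0))$, Lemma~\ref{lem:division} and \eqref{eq:param} give
\[
 C_tR\in\Omega\bigl(X(p^{-k},p^{-k}v(t))\bigr)\subset\Omega(\Gamma_s).
\]
By Proposition~\ref{prop:count}, the words $tw$ with such a $t$ and with $|w|=\alpha-1$ contribute at most $p^{\alpha-1}p^{|J^\circ|\alpha}$ residues to \eqref{eq:kernel}.

Every remaining word is $tw$ with $t$ exceptional and $|w|\le\alpha-1$. If $t$ is nonempty, then $C_tR=C_r^jC_{t'}R$ with $1\le|t'|\le s$ and $r\in\{0,p-1\}$. Lemmas~\ref{lem:Gamma} and~\ref{lem:ray} thus leave $O(p^\alpha)$ possibilities for $C_tR\bmod p^\alpha$. There are fewer than $p^\alpha$ choices of $w$, so these words contribute $O(p^{2\alpha})$ residues. \qed

\subsection{Proof of Corollary~\ref{cor:furst}}
Let $P=\sum c_{ij}x^iy^j$. Furstenberg's formula \cite[Proposition~2]{Fur67}, valid over $\Zp$ by \cite[Lemma~6.3]{DL87}, states that $F=\Diag(N/Q)$ for
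\[
 N=\sum jc_{ij}x^iy^{i+j},\qquad Q=\sum c_{ij}x^iy^{i+j-1}.
\]
Here $Q(0)=c_{01}$ is a unit. By Theorem~\ref{thm:smaller} it suffices to bound $|J^\circ|$.

(a) The linear form $u_2-u_1$ vanishes at $\one$. Its values lie in $[-1,d-1]$ on $\Delta$ and in $[1,d]$ on $K$. On $J$ it therefore takes integer values strictly between $-1$ and $d$, as observed in \cite[Section~6.1]{Sh26}. On $J^\circ$ we also have $0\le u_1<h$. Hence $|J^\circ|\le hd$.

(b) Now $Q=1+axy+cx^2y+dx^2y^2+bx^2y^3$, so the points $\xi\in\Delta$ satisfy $\xi_1\le2$ and $\xi_1\le2\xi_2\le3\xi_1$. For $u\in J^\circ$ this gives $u_1\le1$ and $u_1-1<2u_2<3u_1+1$. Thus $J^\circ\subset\{(0,0),(1,1)\}$. \qed

\section*{Use of AI tools}
This note was written by Claude (Anthropic). None of its proofs depends on a computer calculation.

\end{document}
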